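\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\playerA}{\textsf{Player~A}}
\newcommand{\playerB}{\textsf{Player~B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\convh}{\mathsf{CH}}

\begin{document}

\title{Traps in Minkowski Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a boundedness Minkowski game, two players alternately add vectors to a point of $\R^d$, each picking from a set named by the other. One of them tries to keep the point bounded. Le Roux, Pauly and Raskin characterized the winner by a convex hull condition.

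We give a shorter and more direct proof of their theorem. In place of their two auxiliary games and their transfers of strategies between games, we write down a bounded set that this player never has to give up, and we check its invariance for a single step.
\end{abstract}

\section{Introduction}

\paragraph{Minkowski games}
The following game is due to Le Roux, Pauly and Raskin~\cite{LPR}. \playerA{} owns a finite family $\cA=\{A_1,\dots,A_n\}$ of nonempty bounded subsets of $\R^d$, called \emph{moves}, and \playerB{} owns another such family $\cB$. In each round, \playerA{} names some $A\in\cA$, and \playerB{} adds a vector of $A$ to the current position. She then names some $B\in\cB$, and he adds a vector of $B$. \playerA{} wins if the resulting infinite sequence of positions is bounded.

The main structural theorem of~\cite{LPR} says that \playerA{} can force a win exactly when
\begin{equation}\tag{C}\label{eq:C}
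0\in\convh\{a_1,\dots,a_n\}+\convh(\overline{B})
\quad\text{for all } B\in\cB \text{ and all } a_1\in A_1,\dots,a_n\in A_n ,
\end{equation}
where $\convh$ is the convex hull and the bar is the closure. It also says that otherwise \playerB{} wins by repeating fixed choices, and that passing to closed convex hulls of the moves does not affect the winner. All the complexity results of~\cite{LPR} on these games rest on this theorem.

\paragraph{Results}
We give a new proof of the whole theorem (Theorem~\ref{thm:main}). As in the original, the moves need not be convex or closed.

The substantial part is to show that \eqref{eq:C} lets \playerA{} win. We cut the play into steps that begin when \playerB{} names a move, and we call a nonempty bounded set a \emph{trap} if \playerA{} can always return to it in one step. With this way of cutting the play, traps for the individual moves of \playerB{} can simply be added (Lemma~\ref{lem:sum}). Against a single move $B$, we show that the points
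\[
\alpha_1a_1+\dots+\alpha_na_n-\beta c,
\qquad a_i\in A_i,\quad c\in\convh(B),\quad \alpha_i\in[0,1],\quad \beta+\textstyle\sum_i\alpha_i=n+d,
\]
form a trap (Proposition~\ref{prop:single}). The verification takes one subtraction and one application of Carath\'eodory's theorem.

\paragraph{Motivations and related works}
The only earlier proof that we know is that of~\cite{LPR}. Our comparisons and statement numbers refer to the arXiv version, where it occupies Sections~3 and~4. That proof solves a convex approximation game, and from it a second game called the $+1/-1$-game. Two transfers of strategies then reduce the problem to closed convex moves for \playerB. Condition \eqref{eq:C} is extended to points of the sets $\convh(A_i)$, so that the vectors picked by \playerB{} can be averaged. Finally, \playerA{} wins by simulating the $+1/-1$-game. The simulation is needed because he cancels a full unit of weight in every round, and so he must keep each of $n$ weights from running out.

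In our trap the weights are allowed to run out, and a vanishing weight tells \playerA{} which move to name. The term $-\beta c$ separates the cancelling of vectors from the playing of them, and the constant total weight keeps $\beta$ large enough for free. There is thus nothing to balance, no averaging inside the $A_i$, and no auxiliary game.

Several ingredients come from~\cite{LPR}. Subtracting a convex relation until a weight vanishes is how its Proposition~12 treats the case $\cB=\{\{0\}\}$, and our trap extends the invariant used there. The pigeonhole step after Carath\'eodory's theorem is the idea of its Lemma~6, which is credited there to an anonymous answer on Mathematics Stack Exchange and is a case of the Shapley--Folkman lemma~\cite{Starr}. Summing error sets over $\cB$, approximating points of $\overline B$, the strategy of \playerB{} and the use of a separating hyperplane appear in its Lemmas~15, 16, 17 and~19. Our contribution is the set displayed above, together with the observation that such sets can be added to solve the entire game.

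Traps are the analogue of B\'ar\'any's $V$-closed sets for vector balancing games~\cite{Barany,BaranyLim}. His basic example, $\sum_{v\in V}\{0,v\}$, already has one summand for each option of the opponent. Lemma~\ref{lem:sum} is also a geometric form of the interleaving of strategies used for games on vector addition systems~\cite{BJK}. Invariant sets bound the accumulated error in error diffusion~\cite{Adler}, and the third condition of Lemma~\ref{lem:main} is of the same kind as Blackwell's half-space condition for approachability~\cite{Blackwell}. Akian, Gaubert and Marchesini~\cite{AGM} use the Shapley--Folkman lemma to find the escape rate of a related game, in which each player picks vectors from one fixed compact set.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} recalls the facts from convexity that we need and fixes the rules. Section~\ref{sec:traps} introduces traps, and Section~\ref{sec:general} proves the theorem. Section~\ref{sec:complexity}, which is not part of that proof, recovers the \textsc{coNP}-completeness result of~\cite{LPR}. Section~\ref{sec:open} lists two questions. We do not treat the safety games of~\cite{LPR}.

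\section{Preliminaries}\label{sec:prelim}

\paragraph{Convex hull and Minkowski sum}
We work in $\R^d$, $d\geq 1$, with the Euclidean norm and the scalar product $u\cdot x$. We write $X+Y:=\{x+y\mid x\in X,\ y\in Y\}$, and $x+Y$ for $\{x\}+Y$. Two classical facts are used; see~\cite[Sections 11 and 17]{Rockafellar}.
\begin{itemize}
\item \emph{Carath\'eodory's theorem.} For $X\subseteq\R^d$, each point of $\convh(X)$ is a convex combination of $d+1$ points of $X$, not necessarily distinct. In particular, $\convh(X)$ is compact if $X$ is.
\item \emph{Separation.} If $K\subseteq\R^d$ is nonempty, compact and convex, and $0\notin K$, then $\min_{y\in K}u\cdot y>0$ for some $u\in\R^d$.
\end{itemize}

\paragraph{Games and strategies}
Throughout, $\cA=\{A_1,\dots,A_n\}$ and $\cB$ are nonempty finite families of nonempty bounded subsets of $\R^d$.

\begin{definition}
The \emph{boundedness game} $\langle\cA,\cB\rangle$ starts at an arbitrary point $v_0\in\R^d$ and lasts infinitely many rounds. A round starting at $v$ has two halves. First \playerA{} names $A\in\cA$, \playerB{} picks $a\in A$, and the position becomes $v+a$. Then \playerB{} names $B\in\cB$, \playerA{} picks $b\in B$, and the position becomes $v+a+b$. The play is won by \playerA{} if the set of visited positions is bounded, and by \playerB{} if it is not.
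\end{definition}

A \emph{strategy} determines the choices of a player from the positions visited so far and, when a vector is to be picked, from the move just named. A player \emph{wins the game} if one of his or her strategies wins against all strategies of the opponent. Clearly at most one player does. Following~\cite{LPR}, we call a strategy of \playerB{} \emph{simple} if it fixes $B\in\cB$ and $a_1\in A_1,\dots,a_n\in A_n$ in advance, always names $B$, and always answers $A_i$ with $a_i$.

\section{Traps}\label{sec:traps}

A \emph{step} consists of the second half of one round and the first half of the next. During a step, \playerA{} makes both of his choices after seeing the move named by \playerB.

\begin{definition}
A \emph{trap} for $\langle\cA,\cB\rangle$ is a nonempty bounded set $T\subseteq\R^d$ such that, for all $x\in T$ and $B\in\cB$, there are $b\in B$ and $A\in\cA$ with $x+b+A\subseteq T$.
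\end{definition}

\begin{lemma}\label{lem:strategy}
If $\langle\cA,\cB\rangle$ has a trap, then \playerA{} wins it.
\end{lemma}
\begin{proof}
Let $T$ be a trap, and let $V:=\{v\mid v+A\subseteq T\text{ for some }A\in\cA\}$. This set is bounded and nonempty. Translates of traps are traps, so we may assume that $v_0\in V$. From $V$, \playerA{} names a move that forces the position into $T$. From $T$, whichever move \playerB{} names, he can pick a vector leading back to $V$. The play stays in $T\cup V$.
\end{proof}

The next lemma lets us face one closed move of \playerB{} at a time.

\begin{lemma}\label{lem:sum}
For each $B\in\cB$, let $Z_B$ be a trap for $\langle\cA,\{\overline B\}\rangle$. Let $U$ be the open unit ball. Then $T:=U+\sum_{B\in\cB}Z_B$ is a trap for $\langle\cA,\cB\rangle$.
\end{lemma}
\begin{proof}
The set $T$ is nonempty, and it is bounded because $\cB$ is finite. Let $x=e+\sum_{B'\in\cB}z_{B'}$ with $e\in U$ and $z_{B'}\in Z_{B'}$, and let $B\in\cB$. Take $\bar b\in\overline B$ and $A\in\cA$ with $z_B+\bar b+A\subseteq Z_B$. Since $U$ is open, some $b\in B$ is close enough to $\bar b$ that $e+b-\bar b\in U$. Then
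\[
x+b+A=(e+b-\bar b)+(z_B+\bar b+A)+\sum_{B'\neq B}z_{B'}\subseteq T .\qedhere
\]
\end{proof}

\section{General results on the boundedness problem}\label{sec:general}

We begin with the case where \playerB{} has a single move. In the set below, one may think of $\alpha_ia_i$ as the part of an earlier pick from $A_i$ that has not been cancelled yet. The vector $\beta c$ is a debt, which \playerA{} pays off with his picks from $B$.

\begin{proposition}\label{prop:single}
Let $B\subseteq\R^d$ be nonempty and bounded, and suppose that $0\in\convh\{a_1,\dots,a_n\}+\convh(B)$ for all $a_1\in A_1,\dots,a_n\in A_n$. Then
\[
Z:=\Bigl\{\,\sum_{i=1}^n\alpha_ia_i-\beta c\ \Bigm|\ a_i\in A_i,\ \ c\in\convh(B),\ \ \alpha_i\in[0,1],\ \ \beta+\sum_{i=1}^n\alpha_i=n+d\,\Bigr\}
\]
is a trap for $\langle\cA,\{B\}\rangle$.
\end{proposition}
\begin{proof}
The constraints force $d\leq\beta\leq n+d$, and $Z$ is nonempty and bounded. Let $z=\sum_i\alpha_ia_i-\beta c\in Z$.

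We first rewrite $z$ so that some $\alpha_k$ is zero. By hypothesis, $\sum_i\lambda_ia_i+c'=0$ for some $c'\in\convh(B)$ and some $\lambda_i\geq0$ with sum $1$. Let $s:=\min\{\alpha_i/\lambda_i\mid\lambda_i>0\}$, attained at the index $k$. Subtracting $s$ times this relation from $z$ gives
\[
z=\sum_i(\alpha_i-s\lambda_i)\,a_i-(\beta+s)\,\frac{\beta c+sc'}{\beta+s}.
\]
The weights $\alpha_i-s\lambda_i$ lie in $[0,1]$, and the $k$-th is zero. The fraction is a point of $\convh(B)$, and the total weight is still $n+d$.

So we may assume that $\alpha_k=0$. Then $\beta\geq(n+d)-(n-1)=d+1$. By Carath\'eodory's theorem, $\beta c=\sum_{j=0}^d\beta_jb_j$ with $b_j\in B$ and with $\beta_j\geq0$ summing to $\beta$. One of these $d+1$ coefficients, say $\beta_0$, is at least $1$. Lowering it by $1$ shows that $\beta c-b_0=(\beta-1)c''$ for some $c''\in\convh(B)$. Hence, for every $a\in A_k$,
\[
z+b_0+a=a+\sum_{i\neq k}\alpha_ia_i-(\beta-1)c''.
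\]
This point is in $Z$, as the $k$-th weight has risen from $0$ to $1$ and $\beta$ has dropped by $1$. Thus $z+b_0+A_k\subseteq Z$.
\end{proof}

We can now state and prove the general result.

\begin{theorem}[{Le Roux, Pauly and Raskin \cite[Theorem 13]{LPR}}]\label{thm:main}
In every boundedness game $\langle\cA,\cB\rangle$:
\begin{itemize}
\item[(a)] one of the two players has a winning strategy;
\item[(b)] replacing some or all moves $X$ by $\convh(\overline X)$ does not change the winner;
\item[(c)] whenever \playerB{} wins, she can do so with a simple strategy;
\item[(d)] \playerA{} wins if and only if \eqref{eq:C} holds.
\end{itemize}
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:main} below. Claims (a) and (c) follow from $1\Leftrightarrow2$, and (d) is $1\Leftrightarrow4$. Claim (b) follows from (a) and $1\Leftrightarrow3$, because a linear function has the same supremum and the same infimum on $X$ as on $\convh(\overline X)$.
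\end{proof}

\begin{lemma}\label{lem:main}
For a boundedness game $\langle\cA,\cB\rangle$, these five statements are equivalent.
\begin{enumerate}
\item \playerA{} wins the game.
\item No simple strategy of \playerB{} is winning.
\item For all $u\in\R^d$ and $B\in\cB$, some $A\in\cA$ satisfies $\ \sup_{a\in A}u\cdot a+\inf_{b\in B}u\cdot b\leq0$.
\item Condition \eqref{eq:C} holds.
\item The game has a trap.
\end{enumerate}
\end{lemma}
\begin{proof}
$1\Rightarrow2$. At most one player wins the game.

$2\Rightarrow3$. Suppose that 3 fails for $u$ and $B$. For each $i$, choose $a_i\in A_i$ such that $\delta_i:=u\cdot a_i+\inf_{b\in B}u\cdot b>0$. Under the simple strategy given by $B$ and $a_1,\dots,a_n$, each round increases the scalar product of $u$ with the position by at least $\min_i\delta_i>0$. So this strategy is winning.

$3\Rightarrow4$. Suppose that $0\notin K:=\convh\{a_1,\dots,a_n\}+\convh(\overline B)$ for some $a_i\in A_i$ and $B\in\cB$. As $K$ is compact and convex, $\min_{y\in K}u\cdot y>0$ for some $u$. Since $a_i+B\subseteq K$ for every $i$, statement 3 fails for $u$ and $B$.

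$4\Rightarrow5$. Apply Proposition~\ref{prop:single} to each $\overline B$, and add the resulting traps by Lemma~\ref{lem:sum}.

$5\Rightarrow1$. This is Lemma~\ref{lem:strategy}.
\end{proof}

\begin{remark}\label{rem:radius}
The strategy obtained for \playerA{} needs no memory of earlier positions, and it comes with an explicit bound. Let $m:=|\cB|$, and let $R$ bound the norms of all vectors in the moves. Each $Z_B$ lies within distance $(n+d)R$ of the origin. Before translation, $T\cup V$ therefore lies within distance $r:=(m(n+d)+1)R+1$ of the origin, so the play stays within distance $2r$ of $v_0$.
\end{remark}

\begin{remark}\label{rem:infinite}
The finiteness of $\cB$, used in Lemma~\ref{lem:sum}, cannot be dropped, as a standard example from balancing games shows. In the plane, let $\cA=\{\{0\}\}$ and $\cB=\{\{w,-w\}\mid\|w\|=1\}$. Then \eqref{eq:C} holds. Yet by always taking $w$ orthogonal to the position, \playerB{} increases its squared norm by $1$ in every round.
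\end{remark}

\section{Computational complexity of the boundedness problem}\label{sec:complexity}

The next argument follows~\cite[Section 5.1]{LPR}. Statement 3 of Lemma~\ref{lem:main} shortens the verification of the reduction, and we use one coordinate per variable instead of two. We rely on two standard facts~\cite{Schrijver}: the vertices of a polytope given by rational linear inequalities have polynomial bit size, and the feasibility of such inequalities is decidable in polynomial time.

\begin{corollary}[{\cite[Theorem 20]{LPR}}]
Let the moves be rational polytopes, given by linear constraints or as convex hulls of finitely many points. Deciding whether \playerA{} wins is \textsc{coNP}-complete, and it remains hard when $\cB=\{\{0\}\}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(b), we may make all constraints non-strict and then replace each $A_i$ by its set of vertices. By (d), \playerB{} wins if and only if $0\notin\convh\{a_1,\dots,a_n\}+B$ for some $B\in\cB$ and some vertices $a_i$ of the $A_i$. These can be guessed, and then checked by linear programming.

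For hardness, take a 3-CNF formula in the variables $x_1,\dots,x_d$. Represent $x_k$ by the unit vector $e_k$ and $\neg x_k$ by $-e_k$. For each clause, give \playerA{} the convex hull of its literals as a move; both descriptions of it are computable in polynomial time. Let $\cB=\{\{0\}\}$. By Lemma~\ref{lem:main}, \playerB{} wins if and only if some $u$ has a positive scalar product with at least one literal of every clause. Reading the signs of the coordinates of $u$ as truth values, this says that the formula is satisfiable.
\end{proof}

\section{Open questions}\label{sec:open}

We have not tried to optimize the bound of Remark~\ref{rem:radius}. The product $mn$ arises because each move of \playerB{} has its own copy of the weights $\alpha_i$. Can \playerA{} always stay within distance $O((n+md)R)$ of the start when he wins?

Remark~\ref{rem:infinite} shows that \eqref{eq:C} is not sufficient for infinite families of moves. Which geometric condition decides the winner in that setting?

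\end{document}
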